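\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

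\title[Finite groups and the quadratic 2-type]{The finite fundamental groups for which the quadratic 2-type classifies Poincar\'e 4-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that oriented $4$-dimensional Poincar\'e complexes with a given finite fundamental group $\pi$ are classified up to homotopy by their quadratic $2$-types if and only if they all satisfy the torsion freeness condition of Hambleton and Kreck. We express this condition in terms of mod $2$ cohomology. If the $2$-Sylow subgroup $S$ of $\pi$ is abelian, the classification holds precisely when $S$ has at most two generators, or $S\cong(\Z/2)^3$ and $|N_\pi(S)/C_\pi(S)|=21$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{Poincar\'e complex} is a finite connected CW complex $X$ with a class $[X]\in H_4(X;\Z)$ that induces Poincar\'e duality with coefficients in $\Z[\pi_1(X)]$. In particular it is oriented and $4$-dimensional. Its \emph{quadratic $2$-type}
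\[[\pi_1(X),\pi_2(X),k_X,\lambda_X]\]
records the fundamental group, the second homotopy module, the $k$-invariant and the equivariant intersection form. We determine the finite fundamental groups for which this is a complete homotopy invariant.

The known positive results for finite groups rest on one criterion, due to Hambleton and Kreck \cite{HK} and Teichner (see \cite{KT}). Writing $\Gamma$ for Whitehead's quadratic functor and $\pi=\pi_1(X)$, it says that $X$ is determined by its quadratic $2$-type if $\Z\otimes_{\Z\pi}\Gamma(\pi_2(X))$ is torsion free. Hambleton and Kreck verified this for groups with $4$-periodic cohomology. It was then verified when the $2$-Sylow subgroup is cyclic or quaternion by Bauer \cite{bauer}, abelian with two generators by Kasprowski, Powell and Ruppik \cite{KPR}, and dihedral by Kasprowski, Nicholson and Ruppik \cite{KNR}. For infinite groups see \cite{HKPR}.

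Torsion does occur, for instance for $(\Z/2)^3$ and $D_8\times\Z/2$. By itself, torsion only produces complexes that are inequivalent \emph{over} their common Postnikov $2$-type, and a self-equivalence of the $2$-type may still identify them. Kasprowski, Powell and Ruppik asked whether the classification fails for abelian groups whose $2$-Sylow subgroup needs three or more generators, and failure for the two groups just named was predicted in \cite{KNR}. Our main result is that, as a condition on the group, the criterion is also necessary.

To state it, write $H^i:=H^i(\pi;\F_2)$. For an involution $g\in\pi$ with centraliser $C(g)$, let $\mu_g\colon C(g)\times\langle g\rangle\to\pi$ be the multiplication, and let $t$ generate $H^1(\langle g\rangle;\F_2)$. For $f\in H^i$ expand
\[\mu_g^*f=\sum_j f_j(g)\,t^{i-j},\qquad f_j(g)\in H^j(C(g);\F_2).\]
With $g$ running over representatives of the conjugacy classes of involutions, put
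\begin{align*}
\delta f&:=\big(f_1(g)\big)_g\in\bigoplus_g H^1(C(g);\F_2)&&\text{for $i$ odd,}\\
\delta f&:=\big(f_0(g),\,f_2(g)+f_1(g)^2\big)_g\in\bigoplus_g \big(\F_2\oplus H^2(C(g);\F_2)\big)&&\text{for $i$ even.}
\end{align*}
Let $d_2$ be the second differential of a finitely generated free $\Z\pi$-resolution of $\Z$, and $d^2$ its dual.

\begin{thm}\label{thm:main}
For a finite group $\pi$ the following are equivalent.
\begin{enumerate}[(i)]
\item Any two Poincar\'e complexes with fundamental group $\pi$ and isomorphic quadratic $2$-types are orientation-preserving homotopy equivalent.
\item $\Z\otimes_{\Z\pi}\Gamma(\pi_2(X))$ is torsion free for every Poincar\'e complex $X$ with fundamental group $\pi$.
\item $\Z\otimes_{\Z\pi}\Gamma(\ker d_2)$ and $\Z\otimes_{\Z\pi}\Gamma(\coker d^2)$ are torsion free.
\item The map $\delta$ is surjective on each of $H^1\oplus H^3$ and $H^5$, and injective on each of $H^2\oplus H^4$ and $H^6$.
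\end{enumerate}
If these conditions fail, there are Poincar\'e complexes with fundamental group $\pi$ and isomorphic quadratic $2$-types that are not homotopy equivalent, even disregarding orientations.
\end{thm}

For abelian $2$-Sylow subgroups we can solve condition (iv) completely. This gives the optimal form of \cite[Theorem~1.1]{KPR}.

\begin{thm}\label{thm:abelian}
Let $\pi$ be a finite group with abelian $2$-Sylow subgroup $S$. The conditions of Theorem~\ref{thm:main} hold if and only if either $S$ has at most two generators, or $S\cong(\Z/2)^3$ and $|N_\pi(S)/C_\pi(S)|=21$.
\end{thm}

Thus the classification holds for the Janko group $J_1$ and the Ree groups ${}^2G_2(3^{2k+1})$, and fails for $\SL_2(\F_8)$, although these groups have isomorphic $2$-Sylow subgroups. We also obtain an answer to the question of \cite{KPR} on Poincar\'e complexes, for every group that it concerns.

\begin{cor}\label{cor:abelian}
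Let $\pi$ be a finite abelian group whose $2$-Sylow subgroup has rank $r\geq3$. Then there are at least two homotopy types of Poincar\'e complexes with fundamental group $\pi$ that share a quadratic $2$-type. For $r\geq 4$ there are at least $2^{\,r(2^r-1)-\binom{r+4}{5}}$.
\end{cor}

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) of Theorem~\ref{thm:main} are known. In Section~\ref{sec:gamma} we compute the torsion in (iii), and deduce (iii)$\Leftrightarrow$(iv). For (i)$\Rightarrow$(iii) two kinds of self-equivalences of the $2$-type have to be controlled. Section~\ref{sec:rigid} deals with those that act nontrivially on homotopy groups, by constructing Poincar\'e complexes whose intersection forms have few isometries. The others come from $H^2(\pi;\pi_2(X))$ and cannot be avoided. In Section~\ref{sec:proof} we find invariants that they preserve, provided that the image of $[X]$ in $H_4(\pi;\Z)$ is chosen to suit the torsion element. Section~\ref{sec:examples} proves Theorem~\ref{thm:abelian} and Corollary~\ref{cor:abelian}, and shows that the classification also holds for semidihedral $2$-Sylow subgroups.

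\begin{rem}
Our counterexamples are not homotopy equivalent to closed manifolds, because their signatures are not multiplicative under finite covers. So the following part of the question in \cite{KPR} is not answered here.
\end{rem}

\begin{question}
Is a closed oriented $4$-manifold with finite abelian fundamental group determined up to homotopy, among manifolds, by its quadratic $2$-type?
\end{question}

\section{Torsion in Whitehead's $\Gamma$ groups}\label{sec:gamma}

From now on $\pi$ is a finite group of order $n$. A \emph{lattice} is a finitely generated $\Z\pi$-module $A$ that is free over $\Z$. We write $A^*=\Hom(A,\Z)$ and $A_\pi=\Z\otimes_{\Z\pi}A$. The \emph{stable category} is the category of lattices modulo maps that factor through projective modules, and its isomorphisms are called \emph{stable equivalences}. Our reference for Tate (co)homology is \cite[Chapter~VI]{brown}.

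We identify $\Gamma(A)$ with the symmetric tensors in $A\otimes A$, and write $S^2A$ for the symmetric square, so that $\Gamma(A^*)=(S^2A)^*$. Let
\[T(A):=\operatorname{Tors}\big(\Gamma(A)_\pi\big)=\wh H_0(\pi;\Gamma(A)).\]

\begin{lem}\label{lem:stable}
The functor $T$ descends to the stable category.
\end{lem}

\begin{proof}
Let $P$ be projective. Then $\Gamma(A\oplus P)\cong\Gamma(A)\oplus\Gamma(P)\oplus(A\otimes P)$, the last summand is projective, and $T(P)=0$ by \cite[Theorem~2.1]{HK}. So the projection $A\oplus P\to A$ induces an isomorphism on $T$, and all its sections induce the same map. If $f-f'=ba$ with $a\colon A\to P$, then $f=(f',b)\circ(\id,a)$ and $f'=(f',b)\circ(\id,0)$. Hence $T(f)=T(f')$.
\end{proof}

Homomorphisms $\Gamma(A)_\pi\to\Q/\Z$ correspond to invariant quadratic functions $q\colon A\to\Q/\Z$, by evaluation on the tensors $x\otimes x$. We use the same letter for both. Call $q$ \emph{liftable} if it is the reduction of an invariant quadratic function $A\to\Q$. This happens exactly when $q$ vanishes on $T(A)$.

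Fix a finite $2$-dimensional simplicial complex $K$ with fundamental group $\pi$, and put $J:=H_2(\wt K)$. Then $J$ and $J^*$ are stably equivalent to $\ker d_2$ and $\coker d^2$. Replacing $\pi$ by a subgroup $H$ and $K$ by $\wt K/H$ just restricts these modules. The $k$-invariant $k_K$ generates $H^3(\pi;J)\cong\Z/n$, and products with it give the dimension shifting isomorphisms
\begin{equation}\label{eq:shift}
\begin{gathered}
\wh H^i(H;J)\cong\wh H^{i-3}(H;\Z),\qquad \wh H^i(H;J^*)\cong\wh H^{i+3}(H;\Z),\\
\Ext^1_{\Z\pi}(J^*,J)=\wh H^1(\pi;J\otimes J)\cong\wh H^{-5}(\pi;\Z)=H_4(\pi;\Z).
\end{gathered}
\end{equation}
Other ways of shifting dimension change the last identification by a unit of $\Z/n$, which affects none of the statements below. We will need the main computation of Kasprowski, Powell and Ruppik.

\begin{thm}[{\cite[Section~4]{KPR}}]\label{thm:KPR}
If $\pi$ is abelian with at most two generators, then $T(J)=T(J^*)=0$.
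\end{thm}

\subsection{Computing the torsion}

The next result is in the spirit of Kuz'min's description of the torsion in the coinvariants of the exterior square of a relation module \cite{kuzmin}.

\begin{prop}\label{prop:torsion}
There are short exact sequences
\begin{gather*}
0\to\coker(\delta|_{H^5})\to\Hom(T(J),\Q/\Z)\to\ker(\delta|_{H^6})\to0,\\
0\to\coker(\delta|_{H^1\oplus H^3})\to T(J^*)\to\ker(\delta|_{H^2\oplus H^4})\to0.
\end{gather*}
\end{prop}

The proof uses the join $Z:=\wt K*\wt K$, barycentrically subdivided. It is $5$-dimensional, and its only reduced homology group is $H_5(Z)=J\otimes J$. The group $G:=\pi\times\langle\tau\rangle$ acts on $Z$, with $\pi$ acting diagonally and $\tau$ exchanging the factors. On $H_5(Z)$ we have $\tau(x\otimes y)=-y\otimes x$.

The action is free outside the disjoint union $\Sigma$ of the $2$-dimensional subcomplexes
\[\Delta_g:=Z^{g\tau}=\{\tfrac12x+\tfrac12gx\mid x\in\wt K\}\cong\wt K,\qquad g^2=1.\]
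Put $K_g:=\wt K/C(g)$. The Borel construction $\Sigma_{hG}$ is the disjoint union of the spaces $K_g\times\RP^\infty$, one for each conjugacy class of such $g$. The map from this component to $BG$ is induced by the homomorphism $C(g)\times\Z/2\to G$, $(h,s)\mapsto hg^s\tau^s$.

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
Let $\Z^-$ be the sign module of $\langle\tau\rangle$. For a pair of $G$-complexes consider the complex of $\Z\pi$-modules
\[D(Y,Y'):=C_*(Y\times S^\infty,Y'\times S^\infty)\otimes_{\Z\langle\tau\rangle}\Z^-.\]
We work in the derived category of $\Z\pi$, and write $A[i]$ for $A$ placed in degree $i$. Let $CZ$ be the cone on $Z$. We examine the three terms for the triple $\Delta_1\subseteq Z\subseteq CZ$.

The lowest homology group of $D(CZ,Z)$ is $S^2J$, in degree $6$. Since $\tau$ fixes $\Delta_1$, we have $C_*(CZ,\Delta_1)\simeq J[3]$ with trivial $\tau$-action. Therefore
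\[D(CZ)\simeq C_*(\RP^\infty;\Z^-)\simeq\bigoplus_{j\geq0}\F_2[2j],\qquad D(CZ,\Delta_1)\simeq\bigoplus_{j\geq0}(J/2)[3+2j].\]
The map from the first complex to the second is obtained by tensoring with $k_K\colon\Z\to J[3]$, so on each summand it is an isomorphism on Tate homology. Finally, $\tau$ acts freely off $\Delta_1$, so $D:=D(Z,\Delta_1)$ is equivalent to the $5$-dimensional complex $C_*(Z,\Delta_1)\otimes_{\Z\langle\tau\rangle}\Z^-$. The transfer identifies $H_5(D)$ with $(H_5(Z)\otimes\Z^-)^\tau=\Gamma(J)$.

By the sequence of the triple, the only other homology group of $D$ is $H_3(D)\cong J/2$, and $0\to S^2J\to H_5(D)\to J/2\to0$ is exact. Projecting $D(CZ,\Delta_1)$ to its first summand, or to its first two, thus gives exact triangles
\begin{equation}\label{eq:triangles}
\Gamma(J)[5]\to D\to(J/2)[3],\qquad S^2J[5]\to D\to(J/2)[3]\oplus(J/2)[5].
\end{equation}

Let $D':=D(\Sigma\setminus\Delta_1)$, which is equivalent to a complex in degrees $0$ to $2$. The cone of $D'\to D$ is equivalent to a finite complex of free $\Z\pi$-modules. So for $i\geq3$,
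\[\wh H_i(\pi;D)\cong\wh H_i(\pi;D')\cong H_i(\pi;D')=\bigoplus_gH_i(K_g\times\RP^\infty;\Z^-)=:P_i,\]
summed over the conjugacy classes of involutions. The triangles \eqref{eq:triangles} now give exact sequences
\begin{gather*}
P_6\to H_6\to T(J)\to P_5\to H_5,\\
P_4\to H_4\oplus H_2\to\wh H_{-2}(\pi;S^2J)\to P_3\to H_3\oplus H_1,
\end{gather*}
where $H_i=H_i(\pi;\F_2)$. By Tate duality, $\wh H_{-2}(\pi;S^2J)=H^1(\pi;S^2J)$ is dual to $T(J^*)$. It remains to identify the duals of the outer maps.

The map $D'\to D(CZ,\Delta_1)$ factors through $D(CZ)$. Hence the dual of $P_i\to H_{i-2j}$ sends $f\in H^{i-2j}$ to the functional that evaluates $(\mu_g^*f)\,t^{2j}$ on mod $2$ reductions. Let $e_l$ be the $l$-cell of $\RP^\infty$. We have
\[H_i(K_g\times\RP^\infty;\Z^-)\cong\bigoplus_lH_{i-2l}(K_g;\F_2),\]
where a mod $2$ cycle $y$ with integral lift $\wt y$ corresponds to $\wt y\times e_{2l}\pm\frac12\partial\wt y\times e_{2l+1}$. If $y$ has degree $d$, our functional takes the value $\langle f_d(g)+\mathrm{Sq}^1f_{d-1}(g),y\rangle$ on this cycle. For odd $i$ only $d=1$ occurs, and for even $i$ only $d=0,2$. The map $H^d(C(g);\F_2)\to H^d(K_g;\F_2)$ is bijective for $d\leq1$ and injective for $d=2$. So the duals of the outer maps have the same cokernels as $\delta$ for odd $i$, and the same kernels as $\delta$ for even $i$.
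\end{proof}

\subsection{Connection with $H_4(\pi;\Z)$}

Let $b$ be an invariant symmetric bilinear form on $J^*$ with values in $\Q/\Z$. We also view it as a map $J^*\to J\otimes\Q/\Z$. It defines an extension of lattices
\begin{equation}\label{eq:E}
0\to J\to E\xrightarrow{p}J^*\to0,\qquad E:=\{(\xi,x)\in J^*\oplus(J\otimes\Q)\mid x\equiv b(\xi)\bmod J\}.
\end{equation}

\begin{lem}\label{lem:class}
The class $c\in H_4(\pi;\Z)$ of the extension \eqref{eq:E} is a sum of images of the fundamental class under maps $S^1\times\RP^3\to B\pi$. In particular $2c=0$.
\end{lem}

\begin{proof}
The form $b$ is an invariant element of $J\otimes J\otimes\Q/\Z=H_5(Z;\Q/\Z)$, so it is the transfer of a $5$-cycle $\ol b$ on $Z/\pi$. The chain complex of $Z$ is the start of a free resolution of $\Z$. Shifting dimension along it shows that $c$ is the image of $\ol b$ under $H_5(Z/\pi;\Q/\Z)\to H_5(\pi;\Q/\Z)\cong H_4(\pi;\Z)$.

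As $b$ is symmetric, $\tau\ol b=-\ol b$. Since $G$ permutes the $5$-cells freely, $\ol b$ maps to the zero chain on $Z/G$. Now $H_*(Z_{hG},\Sigma_{hG})\cong H_*(Z/G,\Sigma/G)$, so the image of $\ol b$ in $H_5(Z_{hG};\Q/\Z)$ comes from $\Sigma_{hG}$. Apply the Bockstein and the map $Z_{hG}\to BG\to B\pi$. We find that $c$ comes from the groups
\[H_4(K_g\times\RP^\infty;\Z)=H_1(K_g;\Z)\otimes H_3(\RP^\infty;\Z).\qedhere\]
\end{proof}

\section{Poincar\'e complexes with few isometries}\label{sec:rigid}

Let $X$ be a Poincar\'e complex with fundamental group $\pi$ and Postnikov $2$-type $B$. We write $[X]$ also for its image in $H_4(B)$, and $c_X$ for its image in $H_4(\pi;\Z)$. The universal covering induces a map $\iota\colon\Gamma(\pi_2(X))_\pi=H_4(\wt B)_\pi\to H_4(B)$.

\begin{thm}\label{thm:known}
The following hold for every such $X$.
\begin{enumerate}[(a)]
\item \textup{(\cite[Theorem~1.1]{HK}, \cite[Section~3]{KT})} For each $a\in T(\pi_2(X))$ there is a Poincar\'e complex $X_a$ with a $3$-connected map to $B$ that identifies $\lambda_{X_a}$ with $\lambda_X$ and sends $[X_a]$ to $[X]+\iota a$. If $T(\pi_2(X))=0$, the quadratic $2$-type determines $X$ up to orientation-preserving homotopy equivalence.
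\item \textup{(\cite[Proposition~2.4]{HK}, see also \cite{KPT})} If $0\to J\to E\to J^*\to0$ represents $c_X$, there is a stable equivalence $\pi_2(X)\to E$ sending $k_X$ to the image of $k_K$.
\item \textup{(\cite{bauer}, \cite[Section~3]{KPR})} If $T(J)=T(J^*)=0$, then $T(\pi_2(X))=0$.
\end{enumerate}
\end{thm}

The assertion about $k_X$ in (b) holds because the first map of the extension in \cite{HK} is induced by the inclusion of the $2$-skeleton. This section is devoted to the following result.

\begin{prop}\label{prop:rigid}
For every $c\in H_4(\pi;\Z)$ there are a Poincar\'e complex $X$ with fundamental group $\pi$ and $c_X=c$, and a stable equivalence $\rho\colon\pi_2(X)\to A$, with the following property. If $a,a'\in T(\pi_2(X))$ and $X_a\simeq X_{a'}$, then $B$ has a based self-equivalence $\varphi$ that induces the identity on $\pi$ and satisfies
\[\varphi_*([X]+\iota a)=[X]+\iota a',\qquad\rho\circ\pi_2(\varphi)=\pm\rho.\]
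If $2k_X\neq0$, the sign is $+$.
\end{prop}

The model is the existence of definite lattices with no automorphisms other than $\pm1$; see O'Meara \cite{omeara} and Bannai \cite{bannai}. We give a direct equivariant construction.

\subsection{Forms on lattices}

In this section a \emph{form} is a $\pi$-invariant symmetric bilinear form with values in $\Z$ or $\R$. We regard $\lambda_X$ as the integral intersection form of $\wt X$, which carries the same information. An integral form is \emph{even} if it equals $\beta+\beta^T$ for an invariant integral bilinear form $\beta$. If $P$ is a free module with an even unimodular form, then $P\oplus(-P)$ is hyperbolic. The construction in the next lemma is well known; compare \cite{HRS}.

\begin{lem}\label{lem:split}
Let $F\subseteq\pi_2(X)$ be a free submodule on which $\lambda_X$ is unimodular. Then there is a Poincar\'e complex $X'$ with fundamental group $\pi$, with $c_{X'}=c_X$, and with intersection form $F^\perp$.
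\end{lem}

\begin{proof}
Attach $3$-cells to $X$ along a basis of $F$, and let $[X']$ be the image of $[X]$. The homology of $\wt{X'}$ is $\Z$, $\pi_2(X)/F$ and $\Z$ in degrees $0$, $2$ and $4$, and is zero otherwise. The group $H^2(\wt{X'})$ is the annihilator of $F$. Poincar\'e duality in $X$ maps it isomorphically to $F^\perp\cong\pi_2(X)/F$. So $X'$ satisfies Poincar\'e duality and has the stated form.
\end{proof}

Let $N\in\Z\pi$ be the norm element and put $\varepsilon:=1-2N/n\in\Q\pi$. This element acts as $-1$ on the trivial representation and as $1$ on the other irreducible representations. The \emph{twist} of a form $\lambda$ is the form
\[\langle x,y\rangle:=\lambda(x,\varepsilon y).\]
Twisting commutes with pulling back along module maps. It changes neither the orthogonal complements of submodules nor the adjoints of module maps. We call $\langle x,x\rangle$ the \emph{norm} of $x$. Where the twist is definite, we write $|x|^2$ for the absolute value of the norm.

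\begin{lem}\label{lem:theta}
There is an even unimodular form $\lambda_\Theta$ on $\Theta:=(\Z\pi)^{32}$ with positive definite twist.
\end{lem}

\begin{proof}
Write $n-1$ as a sum of four squares. Multiplication by the corresponding quaternion is an integral $4\times4$ matrix $Q_0$ with $Q_0^TQ_0=(n-1)I$ and $\det Q_0=(n-1)^2\equiv1\bmod n$. As $\SL_4(\Z)\to\SL_4(\Z/n)$ is onto, there is $Q\in\SL_4(\Z)$ with $Q^TQ\equiv-I\bmod n$. The hermitian matrices
\[(1-N/n)\,I-(N/n)\,(Q^TQ)^{\pm1}\]
have entries in $\Z\pi$ and are inverse to each other. The twist of the first is $(1-N/n)I+(N/n)Q^TQ$, which is positive definite. Tensor the first matrix with the $E_8$ form.
\end{proof}

\begin{lem}\label{lem:generic}
Let $L_0$ be a lattice with a free direct summand of rank two. There is a nonempty open cone of positive definite forms on $L_0\otimes\R$, each of which has stabiliser $\{\pm g\mid g\in\pi\}$ in $\GL_\Z(L_0)$.
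\end{lem}

\begin{proof}
The group $\GL_\Z(L_0)$ acts properly discontinuously on inner products. So only finitely many of its elements fix a point of a given relatively compact open set of positive definite forms. It therefore suffices to show that an element $\gamma$ fixing every form is some $\pm g$.

For $\xi\in L_0^*$, the radical of the form $\sum_g\xi(gx)\xi(gy)$ is the annihilator of $\Q\pi\xi$. So $\gamma^*\xi\in\Q\pi\xi$. Write $L_0^*=\Z\pi\xi_1\oplus\Z\pi\xi_2\oplus L'$. Then $\gamma^*\xi_1=u\xi_1$ for some $u\in\Z\pi$. For $\eta\in\Z\pi\xi_2\oplus L'$, considering $\xi_1+\eta$ shows that $\gamma^*\eta=u\eta$. Exchanging the roles of $\xi_1$ and $\xi_2$, we see that $\gamma^*$ is multiplication by $u$ on all of $L_0^*$. Since $\gamma$ preserves the standard form on a summand $\Z\pi$, the squares of the coefficients of $u$ sum to $1$.
\end{proof}

\subsection{The construction}

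\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
We start with a manifold and remove the negative part of its twisted form. We do this in such a way that a sublattice $M$ with few automorphisms can be recognised from the short vectors.

\smallskip\noindent\emph{Step 1: the initial data.}
The map $\Omega_4^{SO}(B\pi)\to H_4(\pi;\Z)$ is onto. By surgery and connected sums with $\pm\mathbb{CP}^2$, there is a closed smooth $4$-manifold $X_0$ with fundamental group $\pi$, with $c_{X_0}=c$ and signature $1$, such that $L_0:=\pi_2(X_0)$ has a free summand of rank two. Choose $s\geq\operatorname{rank}_\Z L_0$ so that $r:=b^+(X_0)+s$ is divisible by $32$. Put $X_1:=X_0\#s(S^2\times S^2)$ and
\[U:=\pi_2(X_1)=L_0\oplus(\Z\pi)^s\oplus(\Z\pi)^s,\]
with intersection form $\lambda$. We have $b^+(X_1)=r$ and $b^-(X_1)=r-1$. By the Lefschetz formula and the $G$-signature theorem for free actions, the positive and negative parts of $\lambda$ have classes $(r+1)[\R\pi]-[\R]$ and $r[\R\pi]-[\R]$ in the representation ring. So the negative part of the twist of $\lambda$ is $(\R\pi)^r$.

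Let $F:=(-\Theta)^{r/32}$, with form $\lambda_F$. Choose finitely many module maps $h_i\colon F\to\Theta$, including the coordinate projections, such that the forms $\theta_i:=h_i^*\lambda_\Theta$ have the following two properties.
\begin{itemize}
\item They generate the group of even forms on $F$. This can be arranged because the bilinear forms $\lambda_\Theta(h(-),h'(-))$ generate all invariant bilinear forms on $F$, and their symmetrisations are $(h+h')^*\lambda_\Theta-h^*\lambda_\Theta-h'^*\lambda_\Theta$.
\item The cone that they span contains $-\lambda_F$ in its interior. Indeed, the map $h\mapsto-h^*\lambda_F$ on equivariant endomorphisms of $F\otimes\R$ is a submersion at the identity. So $-\lambda_F$ is interior to a simplex with vertices $-h^*\lambda_F$, where the $h$ are rational. Clear denominators and include the components of these $h$.
\end{itemize}
Write $\dagger$ for adjoints. Let $C$ be the maximum of $|y|^2+|h_i^\dagger y|^2$, over all $i$ and all $y$ in a fixed $\Z$-basis of $\Theta$.

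\smallskip\noindent\emph{Step 2: the sublattice $M$.}
Every integral bilinear form $\beta$ on $L_0$ can be written as $\sum_{i=1}^s\xi_i\otimes\eta_i$ with $\xi_i,\eta_i\in L_0^*$. Define a split injection of modules $j\colon L_0\to U$ by
\[j(x):=\Big(x,\ \big(\textstyle\sum_g\xi_i(g^{-1}x)g\big)_i,\ \big(\sum_g\eta_i(g^{-1}x)g\big)_i\Big).\]
Then $j^*\lambda=\lambda_{X_0}+\sum_g g^*(\beta+\beta^T)$. As $\beta$ varies, these forms fill out a coset of a discrete subgroup of full rank in the space of real forms on $L_0$. We can therefore choose $\beta$ so that the twist of $j^*\lambda$ lies within bounded distance of an arbitrarily large multiple of a fixed point of the cone in Lemma~\ref{lem:generic}. For $M:=j(L_0)$ this achieves the following: the twisted form on $M$ is positive definite, its only isometries are the $\pm g$, and its nonzero vectors have norm greater than $C$. Choose $C'\geq C$ such that $M$ is generated by vectors of norm at most $C'$.

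The map $U\to M^*$ given by $\lambda$ restricts to an isomorphism on $L_0$. So it is split surjective, and its kernel $M^\perp\cong U/L_0$ is free.

\smallskip\noindent\emph{Step 3: a negative sublattice.}
We find a module map $f\colon F\to M^\perp$ such that
\begin{enumerate}[(1)]
\item $-f^*\lambda=\sum_i\sigma_i\theta_i$ with all $\sigma_i$ positive integers, and
\item every $x\in U$ that is orthogonal to $f(F)$ and has norm at most $C'$ lies in $M$.
\end{enumerate}
The negative part of the twisted form on $M^\perp\otimes\R$ is $(\R\pi)^r$, so there is an equivariant isometric embedding $f_0\colon F\otimes\R\to M^\perp\otimes\R$. For $f$ in a small neighbourhood of $f_0$, the form $-f^*\lambda$ is interior to the cone spanned by the $\theta_i$, and the twisted form is uniformly positive definite on $f(F)^\perp$. So only finitely many $x\in U\setminus M$ can violate (2) for some such $f$. None of these $x$ is orthogonal to $M^\perp$, so each excludes only a proper linear subspace of maps $f$. Take a rational $f$ outside these subspaces and multiply it by a suitable integer.

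\smallskip\noindent\emph{Step 4: the complex $X$.}
Write $\lambda_F=\sum_i\sigma_i'\theta_i$ with $\sigma_i'\in\Z$. For a large integer $m$, the numbers $\nu_i:=m^2\sigma_i+\sigma_i'$ are positive. Let $P:=\bigoplus_i\Theta^{\nu_i}$, and let $h\colon F\to P$ have the component $h_i$ repeated $\nu_i$ times. By (1), the map
\[e:=(mf,h)\colon F\to U\oplus P\]
is an isometric embedding. Put $L:=e(F)^\perp$. Its twisted form is positive definite, since $e(F)$ spans a maximal negative definite subspace.

For a suitable $l$, the intersection form of $X_1\#l(S^2\times S^2)$ is $U\oplus P\oplus(-P)$. Applying Lemma~\ref{lem:split} to $e(F)\oplus(-P)$ gives a Poincar\'e complex $X$ with $c_X=c$ and intersection form $L$. Let $A:=M^*$, and let $\rho\colon L\to A$ be adjoint to the inclusion $M\subseteq L$. Identify $L$ with $(U\oplus P)/e(F)$. Then $\rho$ is split surjective with projective kernel $(M^\perp\oplus P)/e(F)$, so it is a stable equivalence.

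\smallskip\noindent\emph{Step 5: short vectors.}
The orthogonal projection $\ol v=v-ee^\dagger v\in L$ of $v=(x,y)\in U\oplus P$ has norm
\begin{equation}\label{eq:norm}
\langle\ol v,\ol v\rangle=\langle x,x\rangle+|y|^2+|mf^\dagger x+h^\dagger y|^2.
\end{equation}
Hence the projection $\ol P$ of $P$ is generated by vectors of norm at most $C$. It is orthogonal to $M$.

\begin{claim}
For large $m$, every $v\in L$ of norm at most $C'$ lies in $M\oplus\ol P$.
\end{claim}

In the following argument all bounds are independent of $m$ and $v$. Write $v=(x,y)$ and $x=x_++mf(z)$, with $z\in F\otimes\R$ and $x_+\perp f(F)$. The vector $v-e(z)=(x_+,y-hz)$ has norm $\langle v,v\rangle-|z|^2$, so
\[|x_+|^2+|y-hz|^2\leq C'.\]
For each $i$, one of the $\nu_i$ corresponding components $y_i\in\Theta$ of $y$ must then satisfy $|y_i-h_iz|^2\leq C'/\nu_i$. The coordinate projections are among the $h_i$, so there is $z_0\in F$ with $|z-z_0|=O(1/m)$. Put $(x',y'):=v-e(z_0)\in U\oplus P$. Then
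\[x'=x_++mf(z-z_0)\quad\text{and}\quad y'=(y-hz)+h(z-z_0)\]
are bounded, the latter because $\nu_i=O(m^2)$. Since $y'$ is integral, it has a bounded number of nonzero components, and so $h^\dagger y'$ is bounded. As $v$ is the projection of $(x',y')$, formula \eqref{eq:norm} shows that $mf^\dagger x'$ is bounded. But $f^\dagger x'$ lies in the lattice $F$, so it vanishes for large $m$. Then $x'=x_+$, and $x'\in M$ by (2). Hence $v=x'+\ol{y'}\in M\oplus\ol P$, which proves the claim.

Fix such an $m$. In $L$, the vectors of norm at most $C$ generate $\ol P$, and those of norm at most $C'$ generate $M\oplus\ol P$. So every $\Z$-linear isometry of the twisted form on $L$ preserves $M$, and acts on it as some $\pm g$.

\smallskip\noindent\emph{Step 6: conclusion.}
A homotopy equivalence $X_a\to X_{a'}$ induces a based self-equivalence $\varphi$ of $B$. The map $\gamma:=\pi_2(\varphi)$ is semilinear over the automorphism $\pi_1(\varphi)$, so it commutes with $\varepsilon$. It therefore multiplies the twisted form by the degree of the equivalence. By definiteness the degree is $1$, and so $\varphi_*([X]+\iota a)=[X]+\iota a'$.

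By Step 5, $\gamma|_M=\pm g$. Changing $\varphi$ by a free homotopy, we may assume that $g=1$. As $M$ is a faithful module, $\pi_1(\varphi)$ is then the identity. As $\gamma$ is an isometry, $\rho\gamma=\pm\rho$. Finally, $\gamma_*k_X=k_X$ and $\rho_*$ is injective on $H^3$, so the sign $-$ forces $2k_X=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:stable}, condition (iii) says that $T(J)=T(J^*)=0$. Proposition~\ref{prop:torsion} shows that this is equivalent to (iv). The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are parts (c) and (a) of Theorem~\ref{thm:known}. If (iii) fails, then Proposition~\ref{prop:ker} or Proposition~\ref{prop:coker} below gives complexes with the same quadratic $2$-type that are not homotopy equivalent.
\end{proof}

Both propositions use the following standard obstruction theory. Let $B$ and $B'$ be $2$-types with fundamental group $\pi$, and consider based maps $B\to B'$ inducing the identity on $\pi$. A module map $\pi_2(B)\to\pi_2(B')$ is induced by such a map if and only if it preserves the $k$-invariants. Two maps that agree on $\pi_2$ have a \emph{difference class} in $H^2(\pi;\pi_2(B'))$. This class is natural in $B'$, and if it vanishes then the maps are homotopic.

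\subsection{Torsion coming from the kernel}

\begin{prop}\label{prop:ker}
There are $|T(J)|$ Poincar\'e complexes with fundamental group $\pi$ and isomorphic quadratic $2$-types, no two of which are homotopy equivalent.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:KPR} we may assume $n>2$. Take $X$ and $\rho$ from Proposition~\ref{prop:rigid} with $c=0$. By Theorem~\ref{thm:known}(b) there is a stable equivalence $\sigma\colon A\to J\oplus J^*$ such that $\sigma\rho$ sends $k_X$ to $(k_K,0)$. In particular $2k_X\neq0$. Let $\sigma_1$ be the first component of $\sigma$. Then $\sigma_1\rho$ is induced by a map $R\colon B\to B_K$ to the $2$-type of $K$, and $T(\sigma_1\rho)$ is onto by Lemma~\ref{lem:stable}.

Suppose that $X_a\simeq X_{a'}$, and let $\varphi$ be as in Proposition~\ref{prop:rigid}. The maps $R\varphi$ and $R$ agree on $\pi_2$. Their difference class lies in $H^2(\pi;J)\cong\wh H^{-1}(\pi;\Z)=0$, so they are homotopic. It follows that $R_*\iota a=R_*\iota a'$. As $K$ is $2$-dimensional and the pair $(B_K,K)$ is $3$-connected,
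\[H_4(B_K)\cong H_4(B_K,K)\cong H_4(\wt B_K,\wt K)_\pi\cong\Gamma(J)_\pi.\]
So $a$ and $a'$ have the same image in $T(J)$. Now choose one preimage $a$ of each element of $T(J)$.
\end{proof}

\subsection{Torsion coming from the cokernel}

\begin{prop}\label{prop:coker}
If $T(J^*)\neq0$, there are two Poincar\'e complexes with fundamental group $\pi$ and isomorphic quadratic $2$-types that are not homotopy equivalent.
\end{prop}

The previous argument does not apply, because $H^2(\pi;J^*)\cong H^5(\pi;\Z)$ need not vanish. Instead we use a Pontryagin square with local coefficients. A quadratic refinement was used for a similar purpose, in the nonorientable case, by Kim, Kojima and Raymond \cite{KKR}.

Fix an invariant quadratic function $q\colon J^*\to\Q/\Z$ that is not liftable, and let $b(\xi,\eta):=q(\xi+\eta)-q(\xi)-q(\eta)$. Let $E$, $p$ and $c$ be as in \eqref{eq:E} and Lemma~\ref{lem:class}. We will use the following three observations.
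\begin{enumerate}[(A)]
\item If $H\leq\pi$ is abelian with at most two generators, then $q$ is liftable over $H$ by Theorem~\ref{thm:KPR}. The bilinear form of a lift splits \eqref{eq:E} over $H$.
\item For an involution $g$, the restriction of $J$ to $\langle g\rangle$ is the sum of a sign module and a free module. This follows from \eqref{eq:shift}, since every $\Z[\Z/2]$-lattice is a sum of trivial, sign and free modules.
\item A conjugation invariant function on the involutions of $\pi$ that agrees on commuting involutions is constant. Indeed, every involution has a conjugate that commutes with a fixed central involution of a $2$-Sylow subgroup.
\end{enumerate}

We first show that $q$ still detects torsion after pulling back to $E$. For this we recall a construction from modular representation theory; see \cite{BP}. Let $\F$ be an algebraic closure of $\F_2$, and let $V$ be an elementary abelian $2$-group with basis $g_1,\dots,g_r$. For a finite dimensional $\F V$-module $M$, let $\cF(M)$ be the homology sheaf of
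\[M\otimes\cO(-1)\to M\otimes\cO\to M\otimes\cO(1)\]
on $\mathbb P^{r-1}$, where the differential is $\sum_i(g_i-1)\otimes Y_i$ and the $Y_i$ are the coordinates. By Dade's lemma \cite{dade}, $\cF(M)=0$ if and only if $M$ is free. If $\cF(M)$ is locally free, its fibre at the $i$th coordinate point is $\wh H^0(\langle g_i\rangle;M)$. An exact sequence $0\to M_1\to M_2\to M_3\to0$ gives a long exact sequence with connecting maps $\cF(M_3)\to\cF(M_1)(1)$. In particular $\cF(J\otimes\F)\cong\cO(-3)$ and $\cF(J^*\otimes\F)\cong\cO(3)$.

\begin{lem}\label{lem:nonzero}
The quadratic function $q\circ p$ on $E$ is not liftable.
\end{lem}

\begin{proof}
Suppose that $Q\colon E\to\Q$ is an invariant lift, with bilinear form $b_Q$. We will show that $c=0$. Then $p$ has a section, whose composite with $Q$ lifts $q$, a contradiction. Since $2c=0$ we may assume that $n$ is even.

For $v=(\xi,x)$ and $v'=(\xi',x')$ in $E$ put
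\[\omega(v,v'):=\xi(x')-\xi'(x),\qquad\beta(v,v'):=\xi(x')-b_Q(v,v').\]
Each of $\xi(x')$, $\xi'(x)$ and $b_Q(v,v')$ is congruent to $b(\xi,\xi')$ modulo $\Z$, so these invariant pairings are integral. The alternating pairing $\omega$ is unimodular, because it vanishes on $J$ and pairs $J$ perfectly with $E/J$. So there is a module endomorphism $e$ of $E$ with $\beta(v,v')=\omega(v,ev')$. As $\beta-\beta^T=\omega$ and $Q$ is integral on $J$,
\begin{equation}\label{eq:e}
\omega(v,ev')+\omega(ev,v')=\omega(v,v'),\qquad\omega(x,ex)=-2Q(x)\in2\Z\quad\text{for }x\in J.
\end{equation}

Let $g$ be an involution. By (A) and (B), $\wh H^0(\langle g\rangle;E/2)$ is a plane over $\F_2$ on which $\omega$ induces a nondegenerate alternating pairing. It contains the line $\wh H^0(\langle g\rangle;J/2)$. By the second part of \eqref{eq:e}, $e$ preserves this line, acting on it by some $e_g\in\F_2$. By the first part, $e$ acts on the quotient by $1+e_g$.

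Next let $V\leq\pi$ be elementary abelian of rank $r\geq2$, with any basis $g_1,\dots,g_r$. Then
\[\cF(E\otimes\F)\cong\cO(-3)\oplus\cO(3),\]
with first summand $\cF(J\otimes\F)$. For $r=2$ this follows from (A). For $r\geq3$ it holds because $\Hom(\cO(3),\cO(-2))=0$ and $H^1(\mathbb P^{r-1};\cO(-6))=0$. Since $\Hom(\cO(3),\cO(-3))=0$, the endomorphism $e$ preserves $\cO(3)$. It acts by a scalar $e'$ on $\cO(3)$ and by a scalar $e''$ on the quotient. The fibre at the $i$th coordinate point shows that $e''=e_{g_i}$ and $e'=1+e_{g_i}$. Thus $e_g$ agrees on commuting involutions. By (C) it has a constant value $j\in\{0,1\}$.

Over the $2$-adic integers $\Z_2$, Fitting's lemma gives $E\otimes\Z_2=E_0\oplus E_1$, where $e$ is nilpotent on $E_0/2$ and invertible on $E_1$. Consider the composite $\psi\colon J\otimes\Z_2\to E\otimes\Z_2\to E_j$. The eigenvalues just computed show that $\cF(\psi\otimes\F)$ is an isomorphism for every nontrivial elementary abelian $2$-subgroup. By Dade's lemma, $\psi\otimes\F$ is a stable equivalence over each of these subgroups. They detect projectivity by Chouinard's theorem \cite{chouinard}, so $\psi\otimes\F$ is a stable equivalence over $\pi$. A $\Z_2\pi$-lattice with projective reduction is projective, so $\psi$ is a stable equivalence too.

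Hence $J\otimes\Z_2\to E\otimes\Z_2$ induces an injection on $\Ext^1(J^*\otimes\Z_2,-)$. It also kills the extension class. So $c$ vanishes $2$-adically, and since $2c=0$ we get $c=0$.
\end{proof}

We now define the invariant. Let $Y:=K(J^*,2)\times_\pi E\pi$. It contains $B\pi$ as the zero section and carries a tautological class $y\in H^2(Y,B\pi;J^*)$. By \eqref{eq:shift}, $H^3(\pi;J\otimes\Q/\Z)\cong H^1(\pi;\Z)=0$, while $H^2(\pi;J\otimes\Q/\Z)\cong\Z/n$ is generated by the class $\kappa$ with Bockstein $k_K$. So the Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq:serre}
0\to\Z/n\xrightarrow{1\mapsto\kappa\cup y}H^4(Y,B\pi;\Q/\Z)\to\Hom(\Gamma(J^*)_\pi,\Q/\Z)\to0,
\end{equation}
and likewise over each subgroup. Choose a preimage $\cP$ of $q$. A class $u\in H^2(B;J^*)$ on a space $B$ over $B\pi$ is classified by a map $B\to Y$, and we write $\cP(u)$ for the pullback of $\cP$. Then
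\begin{equation}\label{eq:add}
\cP(u+u')=\cP(u)+\cP(u')+u\cup b_*u'.
\end{equation}
Indeed, in the universal example $Y\times_{B\pi}Y$ the difference of the two sides vanishes on $Y\cup_{B\pi}Y$ and on the fibre. The group $H^4(Y\times_{B\pi}Y,Y\cup_{B\pi}Y;\Q/\Z)=\Hom_\pi(J^*\otimes J^*,\Q/\Z)$ injects into the cohomology of the fibre, so the difference is zero.

\begin{lem}\label{lem:invariant}
If $\alpha$ lies in the image of $p_*\colon H^2(\pi;E)\to H^2(\pi;J^*)$, then $b_*\alpha=0$ and $\langle\cP(\alpha),c\rangle=0$.
\end{lem}

\begin{proof}
The map $bp$ factors through $J\otimes\Q$, so $b_*\alpha=0$. The connecting homomorphism of \eqref{eq:E} also kills $\alpha$. Under \eqref{eq:shift} it is the Tate duality pairing with $c$, and $\alpha$ corresponds to the Bockstein $k_K\cup\alpha$ of $\kappa\cup\alpha$. So
\begin{equation}\label{eq:kappa}
\langle\kappa\cup\alpha,c\rangle=0.
\end{equation}

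Let $H\leq\pi$ be abelian with at most two generators, and let $Y_H$ be the corresponding cover of $Y$. By (A) we can choose an $H$-invariant rational lift of $q$. It extends uniquely to a class $Q_H\in H^4(Y_H,BH;\Q)$. By \eqref{eq:serre},
\[\cP|_{Y_H}=(Q_H\bmod\Z)+m_H\,\kappa\cup y\]
for a unique $m_H\in\Z/|H|$. As $H^4(H;\Q)=0$, it follows that
\begin{equation}\label{eq:local}
\cP(\alpha)|_H=m_H\,(\kappa\cup\alpha)|_H.
\end{equation}

If $H=\langle g\rangle$ has order two, then $m_H$ does not depend on the lift. To see this, note that two lifts differ by an element of $(S^2J)^H$. By (B), this group is generated by norms and by products $x\cdot gx$ with $x\in J$. All of these extend to integral classes on $Y_H$. Norms extend as transfers along the double cover $K(J^*,2)\to Y_H$. The product $x\cdot gx$ extends as the second Chern class of the pushforward of the line bundle with first Chern class $x$. So $Q_H\bmod\Z$ is independent of the lift.

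We thus have a conjugation invariant function $g\mapsto m_{\langle g\rangle}\in\Z/2$ on involutions. Restricting lifts shows that $m_H\equiv m_{\langle g\rangle}\bmod2$ for every involution $g\in H$. By (C) the function has a constant value $m$.

By Lemma~\ref{lem:class}, $c$ is a sum of nonzero classes $z$ represented by maps $S^1\times\RP^3\to B\pi$. Each $z$ comes from a class of order two in $H_4(H;\Z)$, for some $H$ as above of even order. So \eqref{eq:local} gives $\langle\cP(\alpha),z\rangle=m\langle\kappa\cup\alpha,z\rangle$. Sum over $z$ and apply \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coker}]
Take $X$ and $\rho$ from Proposition~\ref{prop:rigid}, for the class $c$ of \eqref{eq:E}. By Theorem~\ref{thm:known}(b) there is a stable equivalence $\sigma\colon A\to E$ such that $\sigma\rho$ sends $k_X$ to the image of $k_K$. As $2c=0$, this image has order at least $n/2$. Theorem~\ref{thm:KPR} implies that $n>4$, so $2k_X\neq0$. By Lemmas~\ref{lem:stable} and~\ref{lem:nonzero} there is $a\in T(\pi_2(X))$ with
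\[q\big((p\sigma\rho)_*a\big)\neq0.\]
Suppose that $X\simeq X_a$. Then Proposition~\ref{prop:rigid} gives $\varphi$ with $\varphi_*[X]=[X]+\iota a$ and $\rho\circ\pi_2(\varphi)=\rho$.

Let $B'$ be the $2$-type with invariants $(\pi,A,\rho_*k_X)$. Realise $\rho$ by a map $R\colon B\to B'$. Since $p\sigma$ kills $\rho_*k_X$, we can realise it by a map $B'\to Y$. Let $u\in H^2(B;J^*)$ be the pullback of $y$ along the composite. The maps $R\varphi$ and $R$ have a difference class $\alpha'\in H^2(\pi;A)$, and by naturality $\varphi^*u=u+\alpha$ with $\alpha=p_*\sigma_*\alpha'$. Now \eqref{eq:add} and Lemma~\ref{lem:invariant} give
\[q\big((p\sigma\rho)_*a\big)=\langle\cP(u),\iota a\rangle=\langle\cP(u+\alpha)-\cP(u),[X]\rangle=\langle\cP(\alpha),c\rangle+\langle u\cup b_*\alpha,[X]\rangle=0.\]
This contradicts the choice of $a$. So $X$ and $X_a$ are not homotopy equivalent.
\end{proof}

\section{Groups with abelian or semidihedral $2$-Sylow subgroup}\label{sec:examples}

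In this section all cohomology has coefficients in $\F_2$.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $r$ be the rank of $S$. The case $r\leq2$ is \cite[Theorem~1.1]{KPR}, so let $r\geq3$. Let $V\cong\F_2^r$ be the subgroup of elements of order at most two in $S$. The group $W:=N_\pi(S)/C_\pi(S)$ has odd order and acts faithfully on $V$.

By Burnside's fusion theorem, the conjugacy classes of involutions in $\pi$ are the $W$-orbits on $V\setminus0$. By Swan's theorem \cite{swan}, $H^*(\pi)=H^*(S)^W$ and $H^*(C(g))=H^*(S)^{W_g}$, where $W_g$ is the stabiliser of $g$. So $\delta$ for $\pi$ is obtained from $\delta$ for $S$ by taking $W$-invariants. In odd degrees its target is the space of $W$-equivariant functions $V\setminus0\to H^1(S)$.

Suppose that $\delta$ is surjective on $H^1\oplus H^3$. The ring $H^*(S)$ is generated by classes $x$ of degree one and by reductions $u$ of Chern classes of characters. These satisfy $\mu_g^*x=x+x(g)t$ and $\mu_g^*u=u+u(g)t^2$, with $x(g)$ and $u(g)$ linear in $g\in V$. So every function in $\delta(H^1\oplus H^3)$ is the restriction of a polynomial map on $V$ of degree at most two. If $S$ has no direct factor of order two, then all $x(g)$ vanish and the degree is at most one.

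The semisimple $\F_2W$-modules $V$ and $S/2S$ have the same composition factors, being the kernel and cokernel of multiplication by $2$. So there is a nondegenerate $W$-invariant pairing $(-,-)\colon H^1(S)\times V\to\F_2$. Fix $g\in V\setminus0$. Averaging over $W_g$ gives $x\in H^1(S)^{W_g}$ with $(x,g)=1$. Define an equivariant function $\Phi$ by $\Phi(wg)=wx$ on the orbit of $g$, and by zero elsewhere. Then $v\mapsto(\Phi(v),v)$ is the characteristic function of this orbit. It is a polynomial on $V$ of degree at most three, and at most two if $S$ has no factor of order two. But the orbit has odd size, and a polynomial of degree less than $r$ on $\F_2^r$ has support of even size. Hence $r=3$, and $S$ has a factor of order two.

Now $W\leq\GL_3(\F_2)$ has order $1$, $3$, $7$ or $21$. The module $H^i(S)$ has the same composition factors as the $i$th symmetric power of $V^*$. An element of order three has the three cube roots of unity as eigenvalues. An element of order seven has eigenvalues $\zeta,\zeta^2,\zeta^4$, and when $|W|=21$ its eigenlines are permuted cyclically by the elements of order three. Counting invariant monomials and orbits gives the following dimensions.
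\begin{center}
\begin{tabular}{l|cccc}
$|W|$&$1$&$3$&$7$&$21$\\ \hline
$H^1\oplus H^3$&$13$&$5$&$1$&$1$\\
$\bigoplus_gH^1(C(g))$&$21$&$7$&$3$&$1$
\end{tabular}
\end{center}
So $|W|=21$. Then $V$ is irreducible, so all cyclic factors of $S$ have the same order, and $S\cong(\Z/2)^3$.

Conversely, let $S=(\Z/2)^3$ and $|W|=21$. View $f\in H^i(S)$ as a homogeneous polynomial on $V$. Then $f_0(g)=f(g)$, and $f_1(g)$ is the differential of $f$ at $g$. Suppose that $\delta f=0$, and restrict $f$ to one of the seven lines of the projective plane over $\F_2$. If $i\in\{3,5\}$, then by Euler's identity the restriction has a double root at each of the three rational points. If $i=6$, choose coordinates on the line with $g=(0,1)$, and write the restriction as $a_0y^6+a_1xy^5+a_2x^2y^4+\cdots$. Then
\[0=f_2(g)+f_1(g)^2=a_0y^2+a_1xy+(a_1+a_2)x^2,\]
so each rational point is a triple root. In all three degrees the restriction vanishes. Thus $f$ is divisible by seven distinct linear forms, and $f=0$.

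So $\delta$ is injective on $H^3(S)$, $H^5(S)$ and $H^6(S)$. On $H^5(S)$ it is bijective, as source and target have dimension $21$. Taking $W$-invariants gives the conditions on $H^5$ and $H^6$, and the table gives surjectivity on $H^1\oplus H^3$. Finally, counting monomials shows that $H^2(S)^W=0$ and that $H^4(S)^W$ is one-dimensional. The latter is spanned by the fourth Stiefel--Whitney class $f$ of the real regular representation of $S$, which has $f_0(g)=1$. So condition (iv) of Theorem~\ref{thm:main} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
The first statement follows from Theorems~\ref{thm:main} and~\ref{thm:abelian}. The space $H^5$ has dimension $\binom{r+4}{5}$, and the target of $\delta|_{H^5}$ has dimension $r(2^r-1)$. So the second statement follows from Propositions~\ref{prop:torsion} and~\ref{prop:ker}.
\end{proof}

For $\pi=(\Z/2)^4$ this count gives $|T(J)|\geq2^4$, in agreement with the computer calculation $T(J)\cong(\Z/2)^4$ reported in \cite[Section~5]{KPR}.

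\begin{prop}
The conditions of Theorem~\ref{thm:main} hold if $\pi$ has a semidihedral $2$-Sylow subgroup.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:torsion}, $T(J)$ and $T(J^*)$ are $2$-groups. By transfer we may therefore assume that $\pi$ is itself semidihedral. By \cite{EP},
\[H^*(\pi)=\F_2[x,y,z,w]/(xy,\,x^3,\,xz,\,z^2+y^2w),\]
with generators of degrees $1,1,3,4$. There are two conjugacy classes of involutions. One is central, and the other has centraliser $V\cong(\Z/2)^2$. Every maximal elementary abelian subgroup is conjugate to $V$.

For the group $V$, the map $\delta$ is injective on all four spaces in condition (iv). This follows from Theorem~\ref{thm:KPR} and Proposition~\ref{prop:torsion}, since in the odd cases source and target have dimension six. So for $\pi$, an element of any of the four kernels restricts to zero on $V$. By Quillen's theorem \cite{quillen} it lies in the nilradical $(x)$, and so it is one of $0$, $x$, $x^2$, $xw$, $x^2w$.

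The classes $x$ and $y$, and hence $z$, restrict to zero on the centre $\langle g\rangle$. As $H^*(\langle g\rangle)$ is a finite module over $H^*(\pi)$, we have $w_0(g)=1$. Thus the component of $\delta$ at $g$ sends $x$ and $xw$ to $x$, and sends $x^2$ and $x^2w$ to $(0,x^2)$. So $\delta$ is injective in all four cases. The spaces $H^1\oplus H^3$, $H^5$ and $H^1(\pi)\oplus H^1(V)$ all have dimension four, which gives the required surjectivity.
\end{proof}

\end{document}
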